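\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Evolution systems for paraxial wave equations:\\ the exact regularity required in depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
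\maketitle

\begin{abstract}
We consider paraxial equations of Schr\"odinger type in any dimension, with principal coefficients that have a modulus of continuity $\om$ in the evolution variable (depth) and take values in a lateral Sobolev space $H^{r+1}$. We prove that the Cauchy problem is well posed in $L^2$ for all such media if and only if $\om$ satisfies Osgood's condition. Some Sobolev regularity of the data survives if and only if $\om$ is log-Lipschitz. All of it survives, up to the optimal order $r+2$, if and only if $\om$ is Lipschitz. Under a mild condition on $\om$, which cannot be omitted, the same three thresholds hold for media that are laterally only bounded and measurable.
\end{abstract}

\section{Introduction}

A wave that travels mainly along one axis can be followed from one cross-section to the next. In seismic imaging, ocean acoustics and optics this is done with paraxial equations
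\begin{equation}\label{PDE}
 \p_z u - i\dv\big(C(z,x,D_t)\grad u\big)=f,\qquad u|_{z=0}=u_0,
\end{equation}
where $z\in[0,Z]$ is depth, $x\in\R^d$ is the lateral position and $t$ is time. Motivated by scattering in the lowermost mantle, de Hoop, H\"ormann and Oberguggenberger \cite{dHHO} studied \eqref{PDE} for $d\le2$ and scalar coefficients of class $\Con^1([0,Z],H^{r+1})$, $0<r<1$, up to an additive constant. They constructed an evolution system on $L^2$ and unique $H^2$-valued solutions. They also pointed out that $H^s$-results would sharpen their inverse analysis of the medium.

Such a medium may be rough across the beam, but it has to be differentiable along it. We determine how much regularity along the beam is needed. Replace $\Con^1$ by the class $\Con^\om$ of functions with an arbitrary modulus of continuity $\om$. Let $C$ be matrix-valued, and let $d\ge1$ and $r\ge0$ satisfy $r+1>d/2$. Our main result, Theorem~\ref{main}, consists of three equivalences, in which the left-hand statement is to hold for all media of the class.
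\begin{itemize}
\item The problem is well posed in $L^2$ if and only if $\int_0^1 d\de/\om(\de)=\infty$.
\item Data in $H^s$, $0<s\le r+2$, keep some positive Sobolev regularity if and only if $\om(\de)=O(\de\log(1/\de))$. The order retained at depth $z$ is then at least $se^{-\beta z}$.
\item Such data stay in $H^s$ if and only if $\om(\de)=O(\de)$.
\end{itemize}
The counterexamples are scalar and smooth in $x$. If $d\ge2$ they are constant outside a compact set. When Osgood's condition fails, a wave can lose all of its $L^2$-mass at a finite depth, and a wave can arise from zero data.

The thresholds remain the same, for $s\le1$, if $H^{r+1}$ is replaced by $L^\infty$, provided that $\om(\de)\de^{-\alpha}$ is nondecreasing near $0$ for some $\alpha>1/2$. Without this proviso we show that Osgood's condition no longer suffices. For such irregular moduli and $L^\infty$-media we have a sufficient condition but no characterization.

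\begin{remark}[{\bf Abstract evolution equations}]
Kato's theorem for generators with constant domain \cite{Kato} asks for $\Con^1$-dependence on the evolution variable, or bounded variation for part of its conclusions; see \cite{SG,BCC}. The results for constant form domain of Kisy\'nski \cite{Kis}, Simon, and Lions and Magenes \cite{LM} also ask for a derivative; see \cite{BLP}. They already cover laterally bounded $\Con^1$-media with data in $H^1$. For rougher media H\"ormann \cite{Hoe} obtained solutions in a Colombeau algebra. Our Lipschitz result is Kato's method combined with elliptic regularity. The principal new points are the results below Lipschitz continuity and the necessity of all three conditions.
\end{remark}

\begin{remark}[{\bf Moduli of continuity in other equations}]
The idea of approximating a coefficient on a scale tied to the frequency is due to Colombini, De Giorgi and Spagnolo \cite{CDS}. It leads to a finite loss of derivatives for log-Lipschitz hyperbolic equations \cite{CL,CC06}, and for $p$-evolution operators of Schr\"odinger type with coefficients smooth in $x$ \cite{AC,CC03}. Exponentially decaying regularity occurs for transport equations \cite{BC}, and Osgood's condition governs backward uniqueness for parabolic equations \cite{DP}.

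The resonance examples of \cite{CDS} have coefficients independent of $x$. In \eqref{PDE} such coefficients conserve every $H^s$-norm, so another mechanism is needed. We let a small perturbation travel with a wave packet and accelerate it, so that its wavelength $\de$ obeys, up to constants, Osgood's equation $\de'=-\om(\de)$. Packets of growing frequency were used by Jeong and Oh \cite{JO} for equations with degenerate dispersion. Our operators are uniformly elliptic.
\end{remark}

Section~2 fixes the assumptions and the notion of solution. In Section~3 we prove that all solutions conserve the $L^2$-norm, and deduce from this the evolution system and its regularity. The counterexamples occupy Section~4. Section~5 contains the main theorem and its consequences for the inverse analysis.

\section{The Cauchy problem: function spaces and moduli of continuity}

We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\R^d)$, $\|\cdot\|$ for that of $L^2$, and $\inp{\cdot}{\cdot}$ for the inner product and its extension to $H^{-s}\times H^s$. The wave fields will lie in $\HH^{k,s}:=H^k(\R_t,H^s)$, where $k\in\R$ is arbitrary. Note that $L^1(\R,H^s)\subset\HH^{-1,s}$.

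A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\om\not\equiv0$ on $[0,\infty)$ with $\om(0)=0$. In particular $\om(\de)/\de$ is nonincreasing. We call $\om$ \emph{Lipschitz}, \emph{log-Lipschitz} or \emph{Osgood} if, respectively,
\[
 \om(\de)=O(\de),\qquad \om(\de)=O(\de\log(1/\de))\quad(\de\to0),\qquad \int_0^1\frac{d\de}{\om(\de)}=\infty .
\]
The space $\Con^\om([0,Z],X)$ consists of the maps $F$ with $\|F(z)-F(z')\|_X=O(\om(|z-z'|))$. We put
\[
 \om_*(\de):=\sum_{j\ge0}2^{j/2}\om(2^{-j}\de).
\]
This is comparable to $\de^{1/2}\int_0^\de\om(y)y^{-3/2}dy$. If finite, $\om_*$ is therefore concave and $o(\de^{1/2})$. We call $\om$ \emph{regular} if $\om(\de)\de^{-\alpha}$ is nondecreasing near $0$ for some $\alpha>1/2$. In that case $\om_*$ and $\om$ are comparable near $0$. If $\om$ is Lipschitz or log-Lipschitz, so is $\om_*$.

\begin{assumption}\label{ass}
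The symbol is $C(z,x,\tau)=c_0I_d+\sum_{l=1}^NC_l(z,x)h_l(\tau)$, where:
\begin{enumerate}
\item[(i)] the $h_l$ are real symbols of order $m\in\R$;
\item[(ii)] $c_0>0$, the $C_l$ are Hermitian matrices, and $C\ge c_0I_d$;
\item[(iii)] $C_l\in\Con^\om([0,Z],X)$, and one of the following holds:
\[
 {\rm(S)}\quad X=H^{r+1},\ r\ge0,\ r+1>d/2;\qquad {\rm(B)}\quad X=L^\infty,\ \om_*<\infty .
\]
\end{enumerate}
\end{assumption}

To treat both cases together we set
\[
 (\sigma,\bar s,\varpi):=\begin{cases}(2,\ r+2,\ \om)&\text{in case (S)},\\ (1,\ 1,\ \om_*)&\text{in case (B)},\end{cases}
 \qquad\quad \eta(\de):=\frac{\varpi(\de)}{\de}.
\]

\begin{example}
The model $C_1=\chi(x)|x|^{\alpha(z)}I_2$ of \cite{dHHO}, with a cut-off $\chi\ge0$ and $\min\alpha>r>0$, falls under (S) whenever $\alpha\in\Con^\om$. Thus $\alpha$ may contain the Weierstrass function $\sum2^{-j}\cos(2^jz)$, which is log-Lipschitz and nowhere differentiable. Case (B) contains $C_1=\alpha(z)1_E(x)I_d$ for any measurable set $E$. The modulus that equals $\de\log(1/\de)\log\log(1/\de)$ near $0$ is regular and Osgood, but not log-Lipschitz.
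\end{example}

The Fourier transform in $t$ turns \eqref{PDE} into
\begin{equation}\label{FPDE}
 \p_zv-iA(\tau;z)v=g,\qquad A(\tau;z):=\dv\big(C(z,\cdot,\tau)\grad\,\cdot\,\big).
\end{equation}
We often omit $\tau$. Multiplication is continuous $H^\rho\times H^s\to H^s$ if $\rho>d/2$ and $|s|\le\rho$ \cite[Theorem 8.3.1]{Hor}. Hence $A(z):H^s\to H^{s-2}$ is bounded for $2-\bar s\le s\le\bar s$, and it depends on $C-c_0I_d\in X$ in a Lipschitz manner.

\begin{definition}\label{def}
Let $I$ be a compact interval and $g\in L^1(I,L^2)$. A \emph{solution} of \eqref{FPDE} at fixed $\tau$ is a weakly continuous map $v:I\to L^2$ with the following property.
\begin{enumerate}
\item[(S)] For $a<b$ in $I$ we have $v(b)-v(a)=\int_a^b(iAv+g)\,dz$ in $H^{-2}$.
\item[(B)] With $y(a,b):=\int_a^bv\,dz$ and
\[
 R(a,b):=v(b)-v(a)-iA(a)y(a,b)-\int_a^bg\,dz,
\]
we have $\|y(a,b)\|_1=O((b-a)^{1/2})$ and $\|R(a,b)\|_{-1}=o(b-a)$, uniformly as $b-a\to0$.
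\end{enumerate}
A solution of \eqref{PDE} is a weakly continuous map $u:[0,Z]\to\HH^{k,0}$ with $u(0)=u_0$ whose Fourier transform in $t$ has this property on every bounded frequency interval $J$, with $L^2(J,H^s)$ in place of $H^s$.
\end{definition}

\begin{remark}\label{remdef}
In case (S) the definition just says that the equation holds in the sense of distributions. In case (B) the product $C\grad v$ need not exist at a fixed depth. The definition reads $\int Av\,dz$ as a Young integral \cite{Young}, in the form used by Davie \cite{Davie} for rough differential equations. Since $\om(\de)=o(\de^{1/2})$, it includes all variational solutions in $L^2(I,H^1)$. If both cases apply, summation over fine partitions shows that a (B)-solution is an (S)-solution. Both notions are invariant under the \emph{reflection} $v(z)\mapsto\overline{v(-z)}$, $C(z)\mapsto\overline{C(-z)}$, $g(z)\mapsto-\overline{g(-z)}$.
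\end{remark}

\section{Evolution system}

We fix $\tau$ and extend $C$ as a constant function of $z$ on either side of $[0,Z]$. After multiplying $\om$ by a constant we have $\|C(z)-C(z')\|_X\le\om(|z-z'|)$. The letter $K$ denotes constants that depend only on $d$, $r$, $c_0$, $Z$, $\om$ and a bound for $\|C-c_0I_d\|_X$. They are locally uniform in $\tau$, and uniform if $m\le0$.

\subsection{Conserved norms at frozen values of $\tau$ and $z$}

Let $L=1-A\ge1$ be the self-adjoint operator defined by the quadratic form $\|\phi\|^2+\inp{C\grad\phi}{\grad\phi}$ on $H^1$. The group generated by $iA$ conserves $\|L^{s/2}\phi\|$.

\begin{lemma}[Elliptic regularity]\label{ell}
Let $0\le s\le\bar s$. Then $D(L^{s/2})=H^s$ and $K^{-1}\|\phi\|_s\le\|L^{s/2}\phi\|\le K\|\phi\|_s$. If $L'$ belongs to a second coefficient $C'$ with the same bounds, then
\begin{equation}\label{compare}
 \|(L')^{s/2}\phi\|\le\exp\big(Ks\|C'-C\|_X\big)\,\|L^{s/2}\phi\| .
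\end{equation}
Here $K$ does not depend on $\om$ or $Z$.
\end{lemma}

\begin{proof}
For $s=1$ the first assertion holds by definition, and $L:H^1\to H^{-1}$ is an isomorphism. In case (S) put $\rho=r+1$ and fix $0<\eps<\min(1,\rho-d/2)$. Distinguishing whether or not $|\xi|\le\jb{\zeta}/2$, we find
\[
 |\jb{\xi+\zeta}^\rho-\jb{\zeta}^\rho|\le K\big(\jb{\xi}^\rho+\jb{\xi}^\eps\jb{\zeta}^{\rho-\eps}\big).
\]
The Fourier transform maps $H^{\rho-\eps}$ into $L^1$. Young's convolution inequality thus gives the familiar commutator bound $\|[\jb{D}^\rho,C]\psi\|\le K\|\psi\|_{\rho-\eps}$. For $\phi\in H^{\rho+1}$ we pair $\jb{D}^{\rho-1}L\phi$ with $\jb{D}^{\rho+1}\phi$ and obtain
\[
 \|\phi\|_\rho^2+c_0\|\grad\phi\|_\rho^2\le\big(\|L\phi\|_{\rho-1}+K\|\phi\|_{\rho+1-\eps}\big)\|\phi\|_{\rho+1}.
\]
Interpolation and $\|\phi\|_1\le K\|L\phi\|_{-1}$ yield $\|\phi\|_{r+2}\le K\|L\phi\|_r$. This holds uniformly on the segment from $c_0I_d$ to $C$. By the method of continuity, $L:H^{r+2}\to H^r$ is an isomorphism. By interpolation so is $L:H^s\to H^{s-2}$ for $1\le s\le r+2$.

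In both cases the first assertion now holds for $s=\sigma$. It follows for $s<\sigma$ by interpolation, and for $s>2$ by induction in steps of two.

Let $\gamma=\|C'-C\|_X$. The bound on $L'-L:H^\sigma\to H^{\sigma-2}$ gives $\|(L')^{\sigma/2}\phi\|\le(1+K\gamma)\|L^{\sigma/2}\phi\|$. By the Heinz inequality, such an estimate between positive operators may be raised to any power in $[0,1]$. This proves \eqref{compare} for $s\le\sigma$. For $s>2$ we use induction:
\[
 \|(L')^{s/2}\phi\|\le e^{K\gamma}\|L^{(s-2)/2}L'\phi\|\le e^{K\gamma}\big(\|L^{s/2}\phi\|+K\gamma\|\phi\|_s\big).\qedhere
\]
\end{proof}

\subsection{Conservation of the $L^2$-norm at fixed frequency $\tau$}

For $0<\de\le1$ let $A_\de(z):=A(\de\lfloor z/\de\rfloor)$. As in \cite{Kato}, the corresponding evolution system $U_\de(z,z')$ is a finite product of unitary groups. Between $z'$ and $z$ the coefficient makes at most $1+|z-z'|/\de$ jumps, each of size at most $\om(\de)$. For $0\le s\le\bar s$, and with the constant of Lemma~\ref{ell}, we get
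\begin{equation}\label{step0}
 \|L(z)^{s/2}U_\de(z,z')\phi\|\le e^{Ks\om(\de)(3+|z-z'|/\de)}\|L(z')^{s/2}\phi\| .
\end{equation}
Consequently
\begin{equation}\label{step}
 \|U_\de(z,z')\phi\|_s\le Ke^{Ks\eta(\de)|z-z'|}\|\phi\|_s .
\end{equation}

In the rest of this subsection $v$ is any solution on $I$ with $g=0$, and $M:=\sup_I\|v\|$, which is finite by weak continuity.

\begin{lemma}\label{apriori}
In case (B) choose $\ell_0\in(0,1]$ with $\om_*(\ell_0)\le c_0/2$. If $\ell=b-a\le\ell_0$, then
\[
 \|y(a,b)\|_1+\|v(b)-v(a)\|_{-1}\le KM\ell^{1/2},\qquad \|R(a,b)\|_{-1}\le KM\ell^{1/2}\om_*(\ell).
\]
\end{lemma}

\begin{proof}
Let $Y<\infty$ be the supremum of $\ell^{-1/2}\|y(a,b)\|_1$ over these intervals. If $a'$ is the midpoint of $[a,b]$, then
\[
 R(a,b)=R(a,a')+R(a',b)+i\big(A(a')-A(a)\big)y(a',b).
\]
We iterate this identity. The $j$th bisection produces $2^{j-1}$ terms of $H^{-1}$-norm at most $\om(2^{-j}\ell)Y(2^{-j}\ell)^{1/2}$. The sum of the $2^j$ remainders tends to $0$ by Definition~\ref{def}. Hence $\|R(a,b)\|_{-1}\le Y\ell^{1/2}\om_*(\ell)$.

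Now pair the definition of $R(a,b)$ with $y=y(a,b)$. Since $\|y\|\le M\ell$, we obtain
\[
 c_0\|\grad y\|^2\le2M^2\ell+Y^2\ell\,\om_*(\ell).
\]
Thus $Y^2\le KM^2+Y^2/2$, and all three bounds follow.
\end{proof}

\begin{lemma}\label{test}
Let $z,z'\in I$ and $\phi\in H^\sigma$. In case (B) assume that $\de\le\ell_0$ and $z+\de,z'+\de\in I$. Then
\[
 \big|\inp{v(z)}{U_\de(z,z')\phi}-\inp{v(z')}{\phi}\big|\le KM\de^{\sigma/2}e^{K\eta(\de)|z-z'|}\|\phi\|_\sigma .
\]
\end{lemma}

\begin{proof}
The function $w=U_\de(\cdot,z')\phi$ is continuous in $H^\sigma$ and piecewise $\Con^1$ in $H^{\sigma-2}$. In case (S) the derivative of $\inp{v}{w}$ is $\inp{v}{i(A_\de-A)w}$. Its modulus is at most $KM\de\,\eta(\de)\|w\|_2$, and we integrate using \eqref{step}.

In case (B) put $v^\de(z)=\de^{-1}y(z,z+\de)$. This function is continuous in $H^1$ and $\Con^1$ in $H^{-1}$, and
\[
 \p_zv^\de-iA_\de v^\de=\de^{-1}R(z,z+\de)+i(A-A_\de)v^\de .
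\]
By Lemma~\ref{apriori} the right-hand side has $H^{-1}$-norm at most $KM\de^{1/2}\eta(\de)$. So the derivative of $\inp{v^\de}{w}$ has modulus at most $KM\de^{1/2}\eta(\de)\|w\|_1$. The same lemma gives $\|v^\de-v\|_{-1}\le KM\de^{1/2}$, and we conclude by \eqref{step}.
\end{proof}

Beyond the log-Lipschitz class, the bound in Lemma~\ref{test} need not tend to $0$ with $\de$ on any fixed interval. We therefore let $\de$ decrease along the interval.

\begin{proposition}\label{mass}
If $\varpi$ is Osgood, then $\|v(z)\|$ is constant on $I$.
\end{proposition}

\begin{proof}
Put $\de_n=\exp(-2^n)$, so that $\de_{n+1}=\de_n^2$. Let $\Pi_n$ be the Fourier projection onto $\jb{\xi}^2\le1/\de_n$. Let $K_0$ bound the constants in the exponents of Lemma~\ref{test} and of \eqref{step} with $s=\sigma$, and set
\[
 \ell_n:=\frac{2^n}{4K_0\,\eta(\de_{n+1})}\qquad(n\ge1).
\]
Then $\exp(K_0\eta(\de_{n+1})\ell_n)=\de_n^{-1/4}$. Since $\eta$ is nonincreasing,
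\[
 \int_{\de_{n+2}}^{\de_{n+1}}\frac{d\de}{\varpi(\de)}\le\frac{2^{n+1}}{\eta(\de_{n+1})}=8K_0\ell_n .
\]
Hence $\sum\ell_n=\infty$.

Let $z,z'\in I$, in either order, be different from the right end point, and let $j$ be large. As the series diverges, there is a finite monotone sequence $z'=z_j,z_{j+1},\dots,z_{j'}=z$ with $|z_{n+1}-z_n|\le\ell_n$. Define
\[
 \phi_j=\Pi_jv(z'),\qquad \psi_n=U_{\de_{n+1}}(z_{n+1},z_n)\phi_n,\qquad \phi_{n+1}=\Pi_{n+1}\psi_n .
\]
Then $\|\phi_n\|\le\|v(z')\|$ and $\|\phi_n\|_\sigma\le M\de_n^{-\sigma/2}$. By \eqref{step},
\[
 \|\phi_{n+1}-\psi_n\|\le\de_{n+1}^{\sigma/2}\|\psi_n\|_\sigma\le KM\de_n^{\sigma-1/4-\sigma/2}\le KM\de_n^{1/4}.
\]
In the same way Lemma~\ref{test} gives
\[
 |\inp{v(z_{n+1})}{\psi_n}-\inp{v(z_n)}{\phi_n}|\le KM^2\de_n^{1/4}.
\]
Summing over $n$ we find
\[
 \|\Pi_jv(z')\|^2\le\|v(z)\|\,\|v(z')\|+KM^2\sum_{n\ge j}\de_n^{1/4}.
\]
Letting $j\to\infty$ yields $\|v(z')\|\le\|v(z)\|$, and equality follows by symmetry. The right end point is reached by reflection.
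\end{proof}

In particular, solutions are determined by their value at one depth, and those with $g=0$ are strongly continuous.

\subsection{The evolution system and its frequency dependence}

\begin{lemma}\label{stab}
Let $\varpi$ be Osgood. Let $C^{(n)}-C\to0$ in $\Con([0,Z],X)$, where all coefficients have the same $c_0$ and $\om$. Let $v_n$ be solutions for $C^{(n)}$ with $g=0$, and suppose that $z_n'\to z'$ and $v_n(z_n')\to v_0$ in $L^2$. Then $v_n$ converges in $\Con([0,Z],L^2)$ to a solution $v$ for $C$ with $v(z')=v_0$.
\end{lemma}

\begin{proof}
The $v_n$ are bounded in $L^2$ by Proposition~\ref{mass}. They are equicontinuous in $H^{-\sigma}$, by the equation in case (S) and by Lemma~\ref{apriori} in case (B). So a subsequence converges weakly in $L^2$, uniformly in $z$, to some $v$ with $v(z')=v_0$. The integral identity in case (S), and the bounds of Lemma~\ref{apriori} in case (B), pass to the limit. Hence $v$ is a solution.

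If $z_n\to z$, then $v_n(z_n)\rightharpoonup v(z)$, and $\|v_n(z_n)\|\to\|v_0\|=\|v(z)\|$ by Proposition~\ref{mass}. The convergence is therefore strong and uniform. By uniqueness the whole sequence converges.
\end{proof}

\begin{theorem}\label{evol}
Let Assumption~\ref{ass} hold with $\varpi$ Osgood. There are unitary operators $U(\tau;z,z')$ on $L^2$, strongly continuous in $(\tau,z,z')\in\R\times[0,Z]^2$, such that $U(\tau;z,z)=I$ and $U(\tau;z,z')U(\tau;z',z'')=U(\tau;z,z'')$. For $v_0\in L^2$ and $g\in L^1([0,Z],L^2)$,
\begin{equation}\label{duh}
 v(z)=U(\tau;z,0)v_0+\int_0^zU(\tau;z,z')g(z')\,dz'
\end{equation}
is the unique solution of \eqref{FPDE} with $v(0)=v_0$.
\end{theorem}

\begin{proof}
Mollification of $C$ in $z$ preserves $c_0$ and $\om$. For a Hermitian elliptic coefficient in $\Con^1([0,Z],L^\infty)$ and data in $H^1$, the homogeneous equation has a solution in $\Con([0,Z],H^1)\cap\Con^1([0,Z],H^{-1})$ \cite[Chapter 3, Theorem 10.1 and Remark 10.2]{LM}. By reflection the data may be placed at any $z'$. Lemma~\ref{stab} then gives a solution $z\mapsto U(\tau;z,z')v_0$ for every $v_0\in L^2$.

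Proposition~\ref{mass} gives uniqueness and isometry, hence the composition law and unitarity. Strong continuity is Lemma~\ref{stab} for $C^{(n)}=C(\cdot,\cdot,\tau_n)$.

That \eqref{duh} is a solution follows in case (S) from Fubini's theorem. In case (B) apply Lemma~\ref{apriori} to $U(\cdot,z')g(z')$ on $[\max(a,z'),b]$. If $z'>a$, replacing $A(z')$ by $A(a)$ costs at most $K\ell^{1/2}\om(\ell)\|g(z')\|$. Integration in $z'$ gives the bounds on $y$ and $R$ of that lemma with $M=\|v_0\|+\int\|g\|$.
\end{proof}

\begin{remark}
The proof in case (S) also extends Kato's theorem. Let $A(z)$ be any self-adjoint operators on a separable Hilbert space $H$ with common domain $D$, and let $A\in\Con^\om([0,Z],L(D,H))$ with $\om$ Osgood. Then the weakly continuous solutions of $\p_zv=iAv$ in $D'$ are given by a unique unitary evolution system. One uses the norms $\|(A(z)+i)\phi\|$, spectral projections of $|A(0)+i|$ as $\Pi_n$, and \cite{Kato} for the mollified problem.
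\end{remark}

\subsection{Evolution in the Sobolev scale}

\begin{proposition}\label{reg}
{\rm(i)} If $\om(\de)\le\kappa\de$, then $U$ is a strongly continuous evolution system on $H^s$ for $|s|\le\bar s$. With $K$ independent of $\kappa$,
\[
 \|U(z,z')\phi\|_s\le Ke^{K\kappa|s||z-z'|}\|\phi\|_s .
\]

{\rm(ii)} If $\om$ is log-Lipschitz, there is $\beta>0$ with the following property. For $0<s\le\bar s$ and $0<\ell\le Z$, the operators $U(z,z'):H^s\to H^{s\exp(-\beta\ell)}$ are uniformly bounded and strongly continuous on $|z-z'|\le\ell$. The number $\beta$ and the bounds are uniform in $\tau$ in the same sense as $K$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{test} to all solutions on $[0,Z+1]$. For small $\de$ this gives
\begin{equation}\label{diff}
 \|(U-U_\de)(z,z')\phi\|\le K\de^{\sigma/2}e^{K\eta(\de)|z-z'|}\|\phi\|_\sigma .
\end{equation}

(i) Here $\eta$ is bounded, so $U_\de\to U$ strongly. For $s\ge0$ the limit of \eqref{step0} is
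\[
 \|L(z)^{s/2}U(z,z')\phi\|\le e^{K\kappa s|z-z'|}\|L(z')^{s/2}\phi\| ,
\]
which implies the stated bound. As $z\to z_0$, both $U(z,z_0)\phi$ and $U(z_0,z)\phi$ tend weakly to $\phi$ in $H^s$. By the last estimate and \eqref{compare}, the upper limit of their norms $\|L(z_0)^{s/2}\cdot\|$ is at most that of $\phi$. They therefore converge strongly, and the composition law gives joint continuity. Negative $s$ follow by duality and density.

(ii) We claim that there is $\kappa>0$ such that, for small $\de$, for $|z-z'|\le\ell\le1/(4\kappa\bar s)$, and with $s_0=\max(s-\sigma,0)$,
\[
 \|U_\de\phi\|_s\le K\de^{-\kappa s\ell}\|\phi\|_s,\qquad
 \|(U-U_\de)\phi\|_{s_0}\le K\de^{(s-s_0)/2-\kappa s\ell}\|\phi\|_s .
\]
The first bound is \eqref{step}, because $\eta(\de)\le K\log(1/\de)$. The second is \eqref{diff} if $s=\sigma$, and follows by interpolation with $\|U-U_\de\|\le2$ if $s<\sigma$. If $s>\sigma$ we are in case (S). Duhamel's formula and \eqref{step} then give
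\[
 \|(U_{\de/2}-U_\de)\phi\|_{s-2}\le K\ell\,\om(\de)e^{Ks\eta(\de)\ell}\|\phi\|_s\le K\de^{1-\kappa s\ell}\|\phi\|_s,
\]
and we sum over $\de,\de/2,\de/4,\dots$

By the claim, the part of $U\phi$ with $1/\de\le\jb{\xi}^2<2/\de$ has $L^2$-norm at most $K\de^{s/2-\kappa s\ell}\|\phi\|_s$. So $U:H^s\to H^{s'}$ is uniformly bounded for each $s'<s(1-2\kappa\ell)$. As $\kappa\ell\le1/4$, this includes $s'=se^{-4\kappa\ell}$. Subdivision removes the restriction on $\ell$. With $\beta=5\kappa$, strong continuity follows by interpolation with $L^2$.
\end{proof}

\section{Necessity of the conditions on the modulus}

By an \emph{$\om$-medium} we mean a scalar coefficient $c(z,x)\ge1$ such that $c-1\in\Con^\om([0,Z],H^s)$ for every $s$. In this section $A=\dv(c\grad\cdot)$ and $g=0$.

\subsection{An accelerated wave packet}

The packet will move along the orbits of a group of isometries $G_\theta$ of $\R^d$, generated by a vector field $W$. There are two choices.
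\begin{itemize}
\item \emph{Translations} ($d\ge1$). Let $W=(1,0,\dots,0)$, $\vartheta=x_1$ and $c_*=1$. Let $\Omega$ be a ball on which $-1<\vartheta<0$.
\item \emph{Rotations} ($d\ge2$). Let $W=(-x_2,x_1,0,\dots,0)$ and let $\vartheta$ be the polar angle. Let $\Omega$ be a ball on which $-1<\vartheta<0$ and $|W|>2$. Let $c_*\ge1$ be $G_\theta$-invariant, with $c_*-1\in\Con_c^\infty$ and $c_*=|W|^2$ on $\Omega$.
\end{itemize}
With rotations, all media below equal $1$ outside a fixed compact set. For both choices we have on $\Omega$
\begin{equation}\label{geo}
 c_*\grad\vartheta=W,\qquad W\cdot\grad\vartheta=1,\qquad\dv W=0 .
\end{equation}

Let $\tilde\om(\de)=\int\om(\de y)\varphi(y)\,dy$, where $\varphi\in\Con_c^\infty((1/2,1))$ is a probability density. Then $\tilde\om$ is smooth on $(0,\infty)$, $\om/2\le\tilde\om\le\om$, and $|(\de\p_\de)^j\tilde\om|\le K_j\tilde\om$. Given $\la_0\ge1$, define $\la(z)$ by
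\begin{equation}\label{ode}
 (1/\la)'=-\tilde\om(1/\la),\qquad\la(0)=\la_0 .
\end{equation}
It increases to infinity on $[0,z_*)$, where $z_*=\int_0^{1/\la_0}d\de/\tilde\om(\de)\in(0,\infty]$.

\begin{lemma}\label{packet}
There are smooth functions $c\ge c_*$ and $w$ on $[0,z_*)\times\R^d$ such that, for all $s\in\R$,
\begin{gather}
 \|c(z)-c_*\|_s\le K_s\,\om(1/\la(z)),\qquad\|c(z)-c(z')\|_s\le K_s\,\om(|z-z'|),\label{cest}\\
 \|w(z)\|=1,\qquad\|w(z)\|_s\le K_s\la(z)^s,\qquad\|\p_zw-iAw\|\le K.\label{west}
\end{gather}
The constants are independent of $\la_0$, and depend on $\om$ only through a bound for $\sup\om$.
\end{lemma}

\begin{proof}
Let $p$ solve $p'=\tilde\om(e^{-p})$ on $\R$ with $p(0)=\log\la_0$. Put $\Lambda=e^p$ and let $F$ be a primitive of $\Lambda$. Let $T(z)$ solve $T'=\Lambda(T)$, $T(0)=0$. Then $\Lambda(T(z))$ satisfies \eqref{ode}, so it equals $\la(z)$.

Choose real $\psi,\chi\in\Con_c^\infty(\Omega)$ with $\|\psi\|=1$, $\chi\ge0$, and $\chi=1$ near $\operatorname{supp}\psi$. In the moving coordinate $y=G_{-2T(z)}x$ define
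\[
 c=c_*(y)\Big(1+\chi(y)\Big(\frac{\Lambda(T)}{\Lambda(T+\vartheta(y))}-1\Big)\Big),\qquad
 w=\psi(y)e^{iS},\quad S=F(T+\vartheta(y)).
\]
Since $\vartheta<0$ and $\Lambda$ increases, $c\ge c_*$.

\emph{Step 1: the equation.} Write $\mu=\Lambda(T+\vartheta(y))$. Near the support of $w$, \eqref{geo} gives
\[
 c\grad S=\la W,\qquad c|\grad S|^2=\la\mu,\qquad\dv(c\grad S)=0 .
\]
At fixed $x$ we have $\p_zS=\la\mu-2\la\mu=-\la\mu$ and $\p_z(\psi(y))=-2\la W\cdot\grad\psi$. So the eikonal and transport equations hold exactly, and
\begin{equation}\label{err}
 \p_zw-iAw=-ie^{iS}\dv(c\grad\psi).
\end{equation}

\emph{Step 2: the coefficient.} By induction $|p^{(j)}|\le K_jp'$ for $j\ge1$. In particular $p'(T+\theta)\le Kp'(T)$ for $|\theta|\le1$. Hence $p(T)-p(T+\vartheta(y))$ and all its derivatives in $(T,y)$ are $O(p'(T))=O(\om(1/\la))$. The same is then true of $c-c_*$ as a function of $(T,x)$. Its support has fixed volume and $T'=\la$, so
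\[
 \|c-c_*\|_s\le K_s\,\om(1/\la),\qquad\|\p_zc\|_s\le K_s\,\la\,\om(1/\la).
\]
Let $\ell=z'-z>0$. On the part of $[z,z']$ where $\la\ge1/\ell$, the first bound is at most $K_s\om(\ell)$. On the other part, the second is at most $K_s\om(\ell)/\ell$. Both parts are intervals, and \eqref{cest} follows. It also follows that \eqref{err} is bounded in $L^2$.

\emph{Step 3: the frequency.} The field $\la^{-1}\grad S=(\mu/\la)\grad\vartheta$ is bounded with all its $y$-derivatives, and its length is bounded below. The bound on $\|w\|_s$ follows by differentiation for integers $s\ge0$, by integration by parts for integers $s<0$, and by interpolation in general.
\end{proof}

\subsection{Loss of mass and loss of derivatives}

\begin{proposition}\label{nonosgood}
If $\om$ is not Osgood, there is an $\om$-medium with the following two properties.
\begin{enumerate}
\item[(i)] For all $v_0$ outside a closed hyperplane of $L^2$, in particular for some $v_0\in\Con_c^\infty$, no solution with $v(0)=v_0$ lies in $\Con([0,Z],L^2)$.
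\item[(ii)] There is a distributional solution that vanishes for $z\le Z/2$ and has norm $1$ for $z>Z/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\la_0=1$ and multiply $\om$ by a constant so that $z_*=Z/2$. Extend the coefficient of Lemma~\ref{packet} by $c(z_*)=c_*$ and $c(Z-z)=c(z)$. By \eqref{cest} it is an $\om$-medium. On compact subintervals of $[0,z_*)$ it is Lipschitz, so Theorem~\ref{evol} applies there.

The error $e=\p_zw-iAw$ is bounded in $L^2$. Hence
\[
 v_*(z):=w(z)+\int_z^{z_*}U(z,z')e(z')\,dz'
\]
solves the homogeneous equation on $[0,z_*)$, and $\|v_*(z)-w(z)\|\to0$ as $z\to z_*$. By \eqref{west} and conservation of the norm, $\|v_*(z)\|=1$ and $v_*(z)\rightharpoonup0$.

For any solution $v$, the product $\inp{v(z)}{v_*(z)}$ is constant on $[0,z_*)$. If $v$ has a strong limit at $z_*$, this constant is $0$. This proves (i). For (ii) take $\overline{v_*(Z-z)}$ for $z>z_*$ and $0$ otherwise. This function is weakly continuous, so the integral identity of Definition~\ref{def} extends across $z_*$.
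\end{proof}

\begin{proposition}\label{loss}
Let $\om$ be Osgood.
\begin{enumerate}
\item[(i)] If $\om$ is not Lipschitz, there is an $\om$-medium such that, for every $s>0$, some $v_0\in H^s$ satisfies $\limsup_{z\to0}\|U(z,0)v_0\|_s=\infty$.
\item[(ii)] If $\om$ is not log-Lipschitz, there are an $\om$-medium and a single $v_0\in H^\infty=\bigcap_sH^s$ for which this holds for all $s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_1=Z$. Given $z_n$, apply Lemma~\ref{packet} with an initial frequency $\la_n\ge\max(2,1/z_n)$. Call the resulting functions $c_n,w_n$, and let $\mu_n$ be the frequency reached at depth $z_n/3$. By \eqref{ode}, $(\log\la)'\ge\la\,\om(1/\la)/2$, and the right-hand side is nondecreasing in $\la$. Thus
\begin{equation}\label{gain}
 \mu_n\ge\la_n\exp\big(z_n\la_n\,\om(1/\la_n)/6\big).
\end{equation}
We can therefore choose $\la_n$ so that $\mu_n\ge n\la_n$ in case (i), and $\mu_n\ge\la_n^n$ in case (ii). Put $z_{n+1}=z_n/(6\la_n^2)$.

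Let $c(z)=c_n(z-z_n/3)$ on $[z_n/3,2z_n/3]$, and $c=c_*$ at $0$ and at each $z_n$. Let $c$ be affine in $z$ on $[z_{n+1},z_n/3]$ and on $[2z_n/3,z_n]$. These ramps have length at least $z_n/6$, and height at most $K_s\om(z_n)$ in $H^s$. By concavity of $\om$ and \eqref{cest}, $c$ has modulus $K_s\om$ on each block $[z_{n+1},z_n]$. As $c=c_*$ at the ends of the blocks, it is an $\om$-medium.

Put $\phi_n=U(z_{n+1},z_n/3)w_n(0)$. On the first ramp the product of length and Lipschitz constant is bounded. So Proposition~\ref{reg}(i), with $r$ large, gives $\|\phi_n\|_s\le K_s\la_n^s$ for all $s\ge0$. Duhamel's formula, applied to the constant function $\phi_n$, gives
\[
 \|U(z_{n+1},0)\phi_n-\phi_n\|\le Kz_{n+1}\|\phi_n\|_2\le Kz_n .
\]
Applying it also to $w_n$, we obtain $\|U(2z_n/3,0)\phi_n-w_n(z_n/3)\|\le Kz_n$.

For $s>0$ consider the functionals
\[
 \Phi_{n,s}(\phi)=\mu_n^s\,\inp{U(2z_n/3,0)\phi}{w_n(z_n/3)},
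\]
which are continuous on $L^2$. By \eqref{west}, $|\Phi_{n,s}(\phi)|\le K_s\|U(2z_n/3,0)\phi\|_s$. On the other hand, $|\Phi_{n,s}(\phi_n)|\ge\mu_n^s/2$ for large $n$. So the sequence $(\Phi_{n,s})_n$ is not equicontinuous on $H^s$ in case (i), and not equicontinuous on the Fr\'echet space $H^\infty$ in case (ii). By the Banach--Steinhaus theorem it is unbounded at each point of a residual set. In case (ii) we intersect these sets over $s=1,\frac12,\frac13,\dots$
\end{proof}

\subsection{An irregular modulus}

One might hope that $\om_*$ can be replaced by $\om$ in case (B). This is false, because a laterally rough medium can raise the frequency by an arbitrary factor in one step. The construction uses a chain of two-level Rabi transitions.

\begin{proposition}\label{irregular}
Let $d\ge2$. There are an Osgood modulus with $\om(\de)=O(\de^{1/2})$ and a scalar coefficient $c\ge1/2$ in $\Con^\om([0,Z],L^\infty)$ with the following properties. The coefficient is smooth for $z<z_*$, where $z_*<Z$. For some $v_0\in\Con_c^\infty$, the solution on $[0,z_*)$ has no strong $L^2$-limit at $z_*$.
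\end{proposition}

\begin{proof}
Let $\nu_1$ be a large integer, $\nu_{l+1}=2^{\nu_l}$, and $\om(\de)=\sum_l\min(\nu_l\de,1/\nu_l)$. Splitting the sum at $\nu_l=\de^{-1/2}$ shows that $\om(\de)=O(\de^{1/2})$. On $[1/\nu_{l+1},1/\nu_l]$ we have $\om(\de)\le4\nu_l\de$. This interval contributes at least $\log(\nu_{l+1}/\nu_l)/(4\nu_l)$ to $\int d\de/\om$, so $\om$ is Osgood.

We use the rotations, now with $G_\theta$-invariant $\psi$ and $0\le\chi\le1$ supported in the orbit of $\Omega$. As before $\|\psi\|=1$, and $\chi=1$ near $\operatorname{supp}\psi$. Put $c=c_*(1+\chi\gamma)$ and $w=\psi q$, where $\gamma(z,\vartheta)$ and $q(z,\vartheta)$ are $2\pi$-periodic in $\vartheta$. By \eqref{geo},
\begin{equation}\label{ring}
 i\p_zw+Aw=\psi\,\big[i\p_zq+\p_\vartheta((1+\gamma)\p_\vartheta q)\big]+(1+\gamma)q\dv(c_*\grad\psi).
\end{equation}

Divide $[0,z_*)$, $z_*=\sum1/\nu_l$, into consecutive intervals of lengths $1/\nu_l$. On the $l$th interval write $n=\nu_l$, $k=\nu_{l+1}-n\ge n$ and $n_j=n+jk$. Let $\zeta(z)$ increase smoothly from $0$ to $\pi/2$ and be constant near the ends, with $\zeta'=O(n)$ and $\zeta''=O(n^2)$. Put
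\begin{gather*}
 \eps=\frac{\zeta'}{n_0n_1},\qquad\Theta=k\vartheta-(k^2+2nk)z,\\
 \gamma=2\eps\cos\Theta,\qquad q=e^{i(n\vartheta-n^2z)}\sum_j\alpha_j(z)e^{ij\Theta}.
\end{gather*}
Then $\eps=O(1/k)$ and $\eps'=O(n/k)$. The $j$th mode of the bracket in \eqref{ring} has the coefficient
\[
 i\alpha_j'-j(j-1)k^2\alpha_j-\eps n_j(n_{j-1}\alpha_{j-1}+n_{j+1}\alpha_{j+1}).
\]
We choose
\[
 \alpha_0=\cos\zeta,\quad\alpha_1=-i\sin\zeta,\quad\alpha_{-1}=-\frac{\eps n_{-1}n_0}{2k^2}\alpha_0,\quad\alpha_2=-\frac{\eps n_1n_2}{2k^2}\alpha_1,
\]
and $\alpha_j=0$ otherwise. All terms cancel except $i\alpha_j'$ and $\eps n_jn_{j\pm1}\alpha_j$ for $j=-1,2$. These are $O(1)$, since $\alpha_j=O(1/k)$ and $\alpha_j'=O(n/k)$ for these two indices.

Near the ends of the interval $\gamma=0$, and $q$ is a free plane wave of modulus one, with wave number $\nu_l$ and $\nu_{l+1}$ respectively. After multiplication by constant phases the pieces fit together. Thus \eqref{ring} is bounded in $L^2$, while $\|w(z)\|\to1$ and $w(z)\rightharpoonup0$ as $z\to z_*$.

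On the $l$th interval $\gamma=O(1/\nu_{l+1})$ and $\p_z\gamma=O(\nu_{l+1})$. So $c$, extended by $c_*$, lies in $\Con^\om([0,Z],L^\infty)$, and $c\ge1/2$ if $\nu_1$ is large. We conclude as in Proposition~\ref{nonosgood}(i).
\end{proof}

\section{Solution of the Cauchy problem}

We return to the time domain and collect the results.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Let $k\in\R$, $0\le s\le\bar s$, $u_0\in\HH^{k,s}$ and $f\in L^1([0,Z],\HH^{k,s})$. In {\rm(ii)} and {\rm(iii)} suppose that $m\le0$, or that the Fourier transforms of the data vanish outside a bounded $\tau$-interval.
\begin{enumerate}
\item[(i)] If $\varpi$ is Osgood, then \eqref{PDE} has exactly one solution $u$, and $u\in\Con([0,Z],\HH^{k,0})$. Its Fourier transform in $t$ is given by \eqref{duh}. If $f=0$, its norm is independent of $z$.
\item[(ii)] If $\om$ is log-Lipschitz, there is $\beta>0$ such that $u\in\Con([0,\ell],\HH^{k,s\exp(-\beta\ell)})$ for $0<\ell\le Z$.
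\item[(iii)] If $\om$ is Lipschitz, then $u\in\Con([0,Z],\HH^{k,s})$. In case (S) with $s\ge2$, the hypothesis on $f$ may be replaced by $f\in W^{1,1}([0,Z],\HH^{k,s-2})$, and $u\in\Con^1([0,Z],\HH^{k,s-2})$ whenever $f$ is also continuous into $\HH^{k,s-2}$.
\end{enumerate}
Conversely, let $s>0$. Let $\om$ be any modulus in case (S), or any regular modulus in case (B). If $\om$ is not Osgood, not log-Lipschitz or not Lipschitz, then the conclusion of {\rm(i)}, {\rm(ii)} or {\rm(iii)}, respectively, fails for some $\om$-medium and some $u_0$, with $f=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{evol} and dominated convergence, the $U(\tau;z,z')$ define a strongly continuous unitary evolution system on $L^2(\R,\jb{\tau}^{2k}d\tau;L^2)$. The constants of Section~3 are uniform on each bounded frequency interval $J$, so \eqref{duh} defines a solution. The proofs of Lemmas~\ref{apriori} and~\ref{test} and of Proposition~\ref{mass} apply word for word with $L^2(J,H^s)$ in place of $H^s$. This gives uniqueness and proves (i).

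Under the additional hypothesis, the bounds of Proposition~\ref{reg} are uniform over all frequencies that occur. This gives (ii) and the first part of (iii).

If $f\in W^{1,1}([0,Z],\HH^{k,s-2})$, put $q=-iL^{-1}g$. The map $z\mapsto L(z)^{-1}\in L(H^{s-2},H^s)$ is Lipschitz, so $q$ is of class $W^{1,1}$ with values in $L^2(\R,\jb{\tau}^{2k}d\tau;H^s)$. The function $v-q$ solves \eqref{FPDE} with right-hand side $iq-\p_zq$, and the first part applies to it. Differentiability is read off from the equation.

For the converse take $N=1$, $h_1=1$, $c_0=1$ and $u_0=\varphi(t)v_0(x)$ with $0\ne\varphi\in\mathscr S(\R)$. If $\om$ is not Osgood, Proposition~\ref{nonosgood}(i) contradicts all three conclusions. Otherwise we use Proposition~\ref{loss}. By Remark~\ref{remdef} these examples serve in case (B) as well.
\end{proof}

The setting of \cite[Theorem 4.2]{dHHO} is that of part (iii) with $d=s=2$, $k=-1$ and a scalar $\Con^1$-coefficient. The symbol $c(z,x)/\tau$ of the paraxial approximation has order $m=-1$. Positive orders are also admitted in \cite{dHHO}. For these, Proposition~\ref{reg} gives regularity at every frequency, but the bounds need not be temperate in $\tau$.

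\begin{remark}
The additional hypothesis in (iii) cannot be dropped. Let $m>0$ and $s>0$. Repeat the construction of Proposition~\ref{loss} with translations, using on the $n$th block the modulus $\min(z_n^{-2}\de,1)$ and $\la_n=\max(2,z_n^{-2})$. Put $C_1=z_n^2(c-1)I_d$ on that block, so that $C_1$ is Lipschitz on $[0,Z]$. Let $\tau_n=z_n^{-2/m}$. Take a symbol $h_1\ge1$ of order $m$ that equals $z_n^{-2}$ on $[\tau_n,\tau_n+1]$ for large $n$. At these frequencies the same proof and \eqref{gain} show that $U(\tau;2z_n/3,0)$ has norm at least $K^{-1}\exp(s\tau_n^{m/2}/6)$ on $H^s$.
\end{remark}

\paragraph{Inverse analysis of medium regularity:}
Theorem~\ref{main} provides the $H^s$-results asked for in \cite{dHHO}. Let $s\ge2$ and $s-1>d/2$. If data of class $H^s$ fail to produce a wave of class $H^s$ at some frequency, then the medium is not Lipschitz in depth with values in $H^{s-1}$. A loss of all positive regularity rules out log-Lipschitz dependence on depth. A loss of $L^2$-mass rules out every Osgood modulus in case (S), and every regular Osgood modulus in case (B).

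The lateral exponent in this inference is exact. Let $C=cI_d$ satisfy (S) and be independent of $z$, and let $s>r+2$. \emph{If $e^{izA}v_0$ is bounded in $H^s$ for small $z\ge0$ whenever $v_0\in\Con_c^\infty$, then $c\in H^{s-1}_{\rm loc}$.}

To see this, fix a ball $B$ and choose $v_j\in\Con_c^\infty$ with $v_j=x_j$ on $B$, $j=1,\dots,d$. For small $\ell$, both
\[
 y_j=\frac1\ell\int_0^\ell e^{izA}v_j\,dz\qquad\text{and}\qquad Ay_j=\frac{e^{i\ell A}v_j-v_j}{i\ell}
\]
lie in $H^s$. As $\ell\to0$ we have $y_j\to v_j$ in $H^{r+2}\subset\Con^1$. So for small $\ell$ the matrix $(\grad y_j)_j$ is invertible on $B$, with inverse in $H^{s-1}_{\rm loc}(B)$. Suppose $c\in H^\rho_{\rm loc}(B)$ with $\rho\ge r+1$. Then
\[
 \grad c\cdot\grad y_j=Ay_j-c\,\Delta y_j\in H_{\rm loc}^{\min(\rho,s-2)}(B),
\]
and hence $c\in H_{\rm loc}^{\min(\rho+1,s-1)}(B)$. Finitely many such steps prove the claim.

In particular the order $r+2$ in Theorem~\ref{main}(iii) cannot be raised.

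\end{document}
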